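\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\hk}{\mathrm{hk}(\square)}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\tW}{\widetilde W}

\begin{document}

\begin{center}
{\large\bf Large partitions to all orders, from the jumps of one particle}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Eynard found that sums over partitions with the Plancherel measure, or with its $q$-deformation, expand into the symplectic invariants of a spectral curve. We give an elementary, self-contained proof. Moving one particle by $\ell$ sites yields an exact identity for every $\ell\ge1$. Near a branch point this identity is polynomial in $\ell$, and its coefficient of $\ell^2$ is the topological recursion. A count of hooks then gives the free energies with their constant terms. One argument covers both measures and any number of Casimirs. It includes Mari\~no's conjecture for $X_p=O(p-2)\oplus O(-p)\to\mathbb P^1$.
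\end{abstract}

\section{Introduction: partitions and particles}

Let $\la=(\la_1\ge\la_2\ge\cdots)$ be a partition, with $|\la|$ boxes and $n(\la)$ nonzero rows. We view it as a configuration of particles on $\mathbb Z+\frac12$, placed at
\begin{equation}
h_i=\la_i-i+\tfrac12,\qquad i\ge1 .
\end{equation}
The other sites are holes. A box $\square$ corresponds to a particle together with a hole on its left, and their distance is the hook length $\hk$.

Sums over partitions weighted by hook lengths and Casimirs occur in gauge theory \cite{NO,MN} and in Gromov--Witten theory \cite{OP,CGMPS}. The main theorem of Eynard \cite{E} identifies all orders of their expansion with the invariants \cite{EO} of an explicit curve. In the $q$-deformed case this had been conjectured by Mari\~no \cite{M}.

The derivation in \cite{E} goes through a matrix integral with a Gamma function potential, an ansatz for the frozen particles, the general solution of matrix model loop equations, and symplectic invariance. Later proofs start from the Gromov--Witten side, and compare graph sums of intersection numbers on $\overline{\mathcal M}_{g,n}$. See \cite{DOSS} for $\mathbb P^1$, \cite{EO2,FLZ} for semi-projective toric threefolds, and the recent \cite{GXZ} for $X_p$.

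\medskip
Here we work on the sum itself, using residues and the implicit function theorem. For each jump length $\ell$ there is an observable $Y_\ell(x)$ such that $\langle Y_\ell+1/Y_\ell\rangle$ has no poles. The case $\ell=1$ shows that the correlation functions live on the spectral curve. Interpolation in $\ell$ gives the recursion. We use no theorem about matrix models, moduli spaces or symplectic invariants.

Several ingredients are borrowed. The identity for $\ell=1$ is Nekrasov's equation \cite{N}, the main tool of \cite{BGG,BoGG}, and we prove ours by the same pairing of residues. Exponential generating series of loop equations appear for Hurwitz numbers in \cite{DKPS,BDKS}. The step from loop equations to the residue formula is standard \cite{BEO}. The form of the curve comes from \cite{MN,CGMPS,E}, and obtaining $F_g$ from a scaling identity follows \cite{CE}. The step which we have not seen elsewhere is the use of longer jumps, and of interpolation in their length.

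\bigskip
\noindent{\bf Plan of the paper:}

$\bullet$ The rest of Section 1 fixes the notation and states the theorem.

$\bullet$ Section 2 contains the proof, and spells out the result for the Plancherel measure.

$\bullet$ Section 3 solves for the curve of the $q$-deformed measure with two Casimirs.

$\bullet$ Section 4 gives the consequences for Gromov--Witten invariants, and Section 5 concludes.

\subsection{The two measures}

A parameter $\kappa$ distinguishes the Plancherel measure from its deformation with $q=e^{-\hbar}$:
\[
\kappa=0:\quad [x]=x,\quad X=x;\qquad\qquad
\kappa=1:\quad [x]=2\sinh\tfrac x2,\quad X=1-e^{-x}.
\]
In both cases $dX=(1-\kappa X)\,dx$, and
\begin{equation}\label{zeta}
\zeta(x):=\frac{d\ln[x]}{dx}=\frac1X-\frac\kappa2,\qquad
\zeta'(x)=-\frac1{[x]^2},\qquad
\frac{dx_1\,dx_2}{[x_1-x_2]^2}=\frac{dX_1\,dX_2}{(X_1-X_2)^2}.
\end{equation}
For any $N\ge n(\la)$, the measure is
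\begin{equation}\label{P}
\mathcal P(\la)=\prod_{\square\in\la}\frac1{[\hbar\,\hk]^{2}}
=\frac{\prod_{i<j\le N}[\hbar h_i-\hbar h_j]^2}{\prod_{i\le N}\prod_{m=1}^{h_i+N-1/2}[\hbar m]^2}.
\end{equation}
This is a squared Vandermonde determinant in the $X(\hbar h_i)$, times one-particle weights. A sum over $n(\la)\le N$ is therefore a one-matrix model with discrete eigenvalues, which \cite{E} writes as a contour integral.

\subsection{Casimirs and correlation functions}

The Casimirs $C_k(\la)$ are defined by analytic continuation from $\operatorname{Re}s>0$ of
\begin{equation}
E_\la(s)=\sum_{i\ge1}e^{sh_i}=\frac1s+\sum_{k\ge1}C_k(\la)\frac{s^k}{k!}.
\end{equation}
Thus $E_\emptyset(s)=1/(2\sinh\frac s2)$ and $C_1=|\la|-\frac1{24}$. For $f=\sum f_kx^k$ we put $\Tr f=\sum_{k\ge1}f_k\hbar^kC_k$, the regularized sum of the $f(\hbar h_i)$. Given a polynomial $V(x)=\sum_{k\ge1}t_kx^k/k$, set
\begin{equation}
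\mu(\la)=\mathcal P(\la)\,e^{-\Tr V/\hbar},\qquad Z=\sum_\la\mu(\la),\qquad Q=e^{-t_1}.
\end{equation}
Averages $\langle\,\cdot\,\rangle$ and cumulants $\langle\,\cdot\,\rangle_c$ refer to $\mu/Z$. They are formal series in $Q$, whose coefficients we expand as Laurent series in $\hbar$. The resolvent $\hat v$ and the correlation functions $W_n$ are
\begin{gather}
\hat v(x)=-\hbar\Tr\zeta(x-\cdot\,),\qquad y_*(x)=\tfrac12V'(x)+\ln[x],\qquad \hat y=y_*+\hat v,\\
W_n(x_1,\dots,x_n)=\hbar^{2-2n}\langle\hat y(x_1)\cdots\hat y(x_n)\rangle_c .
\end{gather}
Up to a term independent of $\la$, $\hat y(x)$ is $-\hbar\sum_{i\le N}\zeta(x-\hbar h_i)$. So the $W_n$ encode the correlations of the particle density.

Let $D$ be the disc $|X|<r$, where $r\in(\frac14,\frac12)$ can be chosen freely. We write $\oint$ for $\frac1{2\pi i}\oint_{\partial D}$.

\subsection{Symplectic invariants and the main theorem}

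The spectral curve is
\begin{equation}\label{curve}
X=\alpha+\gamma\Big(z+\frac1z\Big),\qquad
y=\ln z+\frac12\sum_{k\ge1}u_k(z^k-z^{-k}),
\end{equation}
where $V'(x)+\kappa x=\sum_{k\ge0}u_k(z^k+z^{-k})$, and $\alpha,\gamma$ solve \eqref{edges} below. Its branch points are $a=X(1)$ and $b=X(-1)$. ``Even'' and ``odd'' on the curve refer to $z\mapsto1/z$.

We recall the definitions of \cite{EO}. Start from $\om_{0,1}=y\,dx$ and $\om_{0,2}=dz_1dz_2/(z_1-z_2)^2$. With $J=\{1,\dots,n\}$, the other forms are
\begin{multline}\label{TR}
\om_{g,n+1}(z',z_J)=\sum_\pm\Res_{z=\pm1}
\frac{\int_{1/z}^z\om_{0,2}(z',\cdot)}{2\,(y(z)-y(1/z))\,dx(z)}
\Big(\om_{g-1,n+2}(z,1/z,z_J)\\
+\sideset{}{'}\sum_{h,\ I\sqcup I'=J}\om_{h,1+|I|}(z,z_I)\,\om_{g-h,1+|I'|}(1/z,z_{I'})\Big).
\end{multline}
The prime omits factors of type $(0,1)$, and one local branch of $y$ is used at each residue. By induction these forms are rational, with poles only at $z_i=\pm1$. With $d\Phi=y\,dx$,
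\begin{equation}\label{Fg}
F_g=\frac1{2-2g}\sum_\pm\Res_{z=\pm1}\Phi\,\om_{g,1}\quad(g\ge2),\qquad
F_1=-\frac1{24}\ln\frac{-\gamma^2\,y'(1)\,y'(-1)}{(1-\kappa a)(1-\kappa b)},
\end{equation}
where $y'=dy/dz$. The prepotential $F_0$ is characterized by $k\,\partial F_0/\partial t_k=\oint x^k(y-y_*)\,dx$ and $F_0|_{Q=0}=0$.

\begin{theorem}
Fix $\kappa$ and $t_2,t_3,\dots$. There are expansions
\[
\ln Z=\sum_{g\ge0}\hbar^{2g-2}\cF_g,\qquad W_n=\sum_{g\ge0}\hbar^{2g}\,W_{g,n}.
\]
All their coefficients converge for $|X_i|>\frac14$ in a common disc $|Q|<Q_0$, and
\begin{align}
W_{g,n}\,dx_1\cdots dx_n&=\om_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dX_1\,dX_2}{(X_1-X_2)^2}\qquad(|z_i|>1),\label{mainW}\\
\cF_g&=F_g-\kappa\,c_g .\label{mainF}
\end{align}
Here $c_0=c_1=0$, and $c_g=\dfrac{B_{2g}B_{2g-2}}{2g\,(2g-2)\,(2g-2)!}$ for $g\ge2$, the $B_m$ being the Bernoulli numbers.
\end{theorem}

The expansion is used in two senses in \cite{E}. The first is that of formal series, where the theorem needs no hypothesis. The second is that of asymptotics of convergent sums. There \cite{E} assumes an arctic circle, one cut, and the existence of the expansion. We treat that case under these assumptions in Section \ref{conv}.

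Two points of normalization matter in comparing formulas. The constant $c_g$ is left implicit in \cite{E}. Also, reversing the sign of the kernel in \eqref{TR} multiplies $\om_{g,n}$ by $(-1)^n$ and $F_g$ by $-1$; the values of $F_1,F_2$ printed in \cite{E} carry that opposite sign.

\section{The Plancherel measure}

We keep $\kappa$ arbitrary, so that nothing has to be repeated for the deformed measure.

\subsection{Loop equations from jumps}

For $\ell\in\mathbb Z$, put $x_\pm=x\pm\ell\hbar/2$ and
\begin{equation}
Y_\ell(x)=\exp\Big(\frac1\hbar\int_{x_-}^{x_+}\hat y(\xi)\,d\xi\Big),\qquad\text{so that}\quad Y_{-\ell}=1/Y_\ell .
\end{equation}
With $s=-\hbar\partial_x$, the definition of $\hat y$ reads $\hat y=\frac12V'+sE_\la(s)\ln[x]$. The second term contributes $(e^{\ell s/2}-e^{-\ell s/2})E_\la(s)\ln[x]$ to $\ln Y_\ell$. The particles $i>N$ telescope, and for $\ell\ge1$ we get
\begin{equation}\label{Y}
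Y_\ell(x)=e^{(V(x_+)-V(x_-))/2\hbar}\ \prod_{j=1}^\ell\big[x_-+\hbar(N+j-\tfrac12)\big]\ \prod_{i=1}^N\frac{[x_--\hbar h_i]}{[x_+-\hbar h_i]} .
\end{equation}

\begin{lemma}\label{jump}
Let $\ell\ge1$, and let $V$ be any function holomorphic near $\overline D$. Then every coefficient of $\langle Y_\ell+Y_{-\ell}\rangle$ is holomorphic in $D$.
\end{lemma}

\begin{proof}
Each order in $Q$ involves finitely many partitions, so we may take $N$ large and $\hbar$ a small nonzero number. By \eqref{Y}, the poles of $Y_\ell$ in $D$ are simple, one for each particle with a hole $\ell$ sites to its left. Those of $Y_{-\ell}$ correspond to particles with a hole $\ell$ sites to the right.

Let $\la'$ be obtained from $\la$ by a jump $h\to h-\ell$. Both $Y_\ell^{\la}$ and $Y_{-\ell}^{\la'}$ have a pole at $x_+=\hbar h$. Let $\rho$ be the value of \eqref{Y} at this point, with the factor of the jumping particle left out. From \eqref{Y} and \eqref{P},
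\[
\Res Y_\ell^{\la}=-[\ell\hbar]\,\rho,\qquad
\Res Y_{-\ell}^{\la'}=[\ell\hbar]/\rho,\qquad
\mu(\la')=\rho^2\mu(\la).
\]
So the poles cancel in pairs. By Cauchy's formula on $\partial D$, holomorphy survives the expansion in $\hbar$.
\end{proof}

To reach all the $W_n$, take points $x_j$, $j\in J$, outside $\overline D$, and add $\sum_j\epsilon_j\zeta(x_j-x)$ to $V(x)$, where $\epsilon_j^2=0$. This multiplies $\mu$ by $\exp(\sum_j\epsilon_j\hat v(x_j)/\hbar^2)$, and adds $\frac12\sum_j\epsilon_j[x-x_j]^{-2}$ to $y_*$. The cumulant expansion then gives $\langle Y_\ell\rangle=e^{S_\ell}$, with
\begin{equation}\label{S}
S_\ell=\sum_{m\ge1}\sum_{I\subset J}\frac{\hbar^{m-2}\epsilon_I}{m!}
\int_{x_-}^{x_+}\!\!\cdots\!\int_{x_-}^{x_+}\tW_{m+|I|}(\xi_1,\dots,\xi_m;x_I)\,d\xi_1\cdots d\xi_m .
\end{equation}
Here $\epsilon_I=\prod_{j\in I}\epsilon_j$, and $\tW=W$ except when $m=|I|=1$, where
\[
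\tW_2(\xi;x_j)=W_2(\xi,x_j)+\tfrac12[\xi-x_j]^{-2}.
\]
Our loop equations are therefore
\begin{equation}\label{loop}
\boxed{\ e^{S_\ell}+e^{S_{-\ell}}\ \text{ is holomorphic in }D,\qquad \ell=1,2,3,\dots\ }
\end{equation}

\subsection{Existence of the topological expansion}

Call $f$ \emph{admissible} if $f\,dx$ is holomorphic on the $X$-sphere away from $X=0$. The coefficients of $\hat v$ are admissible, since by \eqref{zeta} they are $x$-derivatives of polynomials in $1/X$. Hence so are those of $W_1-y_*$ and of $W_n$, $n\ge2$. A nonzero form on the sphere has at least two poles, counted with multiplicity. Therefore
\begin{equation}\label{liou}
f\text{ admissible and }[x]f\text{ holomorphic in }D\quad\Longrightarrow\quad f=0 .
\end{equation}

\begin{lemma}\label{genus}
The series $W_n$ and $\hbar^2\ln Z$ contain only even nonnegative powers of $\hbar$.
\end{lemma}

\begin{proof}
Transposition reflects the lattice and exchanges particles with holes, so $E_{\la^t}(s)=-E_\la(-s)$. Thus $(\la,\hbar)\mapsto(\la^t,-\hbar)$ preserves $\mu$ and $\hat v$, and only even powers occur.

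Suppose that $Q^d$ is the first order at which some $W_n$ has a pole in $\hbar$. Then $d\ge1$. Since $\hat v=O(\hbar^2)$ and $\mu=O(\hbar^{-2|\la|})$, these poles have order at most $2d$, whatever $n$ is. Let $\nu$ be the largest order, and let $f_n$ be the coefficient of $Q^d\hbar^{-\nu}$ in $W_n$.

Take the coefficient of $Q^d\hbar^{-\nu}$ in $Q^{1/2}(e^{S_1}+e^{S_{-1}})$. The term $e^{S_{\pm1}}$ starts at order $Q^{\mp1/2}$, so $e^{S_{-1}}$ does not contribute. Each integral in \eqref{S} brings a factor $\hbar$, so only $m=1$ contributes to $e^{S_1}$. We find that
\[
[x]\,\exp\Big(\tfrac12(V'-t_1)+\tfrac12\sum_j\epsilon_j[x-x_j]^{-2}\Big)\sum_{I\subset J}\epsilon_I\,f_{1+|I|}(x,x_I)
\]
is holomorphic in $D$. The exponential is invertible there, so all $f_n$ vanish by \eqref{liou}. This is a contradiction.

Finally, for any variation of the $t_k$, denoted by a dot,
\begin{equation}\label{var}
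\hbar^2\dot Z/Z=-\hbar\langle\Tr\dot V\rangle=\oint\dot V\,\langle\hat v\rangle\,dx .
\end{equation}
Varying $t_1$ proves the claim for all positive powers of $Q$ in $\ln Z$. It is clear for the remaining term $\ln\mu(\emptyset)$.
\end{proof}

\subsection{The spectral curve}\label{seccurve}

At order $\hbar^0$, \eqref{loop} says that $\cosh W_{0,1}$ is holomorphic in $D$. Moreover $W_{0,1}-y_*$ is $O(Q)$ and has admissible coefficients. These properties determine $W_{0,1}$. Indeed, if two such series first differ by $Q^df$, then $[x]f$ is holomorphic in $D$, and \eqref{liou} applies.

We check that \eqref{curve} has these properties. The preimage $A$ of $D$ in the $z$-plane is an annulus. The function $\cosh y$ is holomorphic and even on $A$, so it is holomorphic in $D$. Since $[x]=e^{\kappa x/2}X$, we have
\begin{equation}\label{w}
w:=y-y_*=\ln\frac zX-\sum_{k\ge0}u_kz^{-k}.
\end{equation}
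On the sheet $|z|>1$, the form $w\,dx=w\,dX/(1-\kappa X)$ is thus holomorphic outside $D$ exactly when
\begin{equation}\label{edges}
\gamma=e^{-u_0}\qquad\text{and}\qquad
\begin{cases}\alpha+\gamma u_1=0&(\kappa=0),\\ w|_{X=1}=0&(\kappa=1).\end{cases}
\end{equation}
To solve these equations, use $\tilde z=\gamma z$, so that $X=\alpha+\tilde z+\gamma^2/\tilde z$. Then $u_0$ and $\sum_{k\ge1}u_k\gamma^k\tilde z^{-k}$ are analytic in $(\alpha,\gamma^2)$, and the latter vanishes at $\gamma^2=0$. The equations take the form
\[
\gamma^2\big(1+O(\alpha,\gamma^2)\big)=Q,\qquad \alpha+O(\alpha^2,\gamma^2)=0 .
\]
They have a unique solution $(\alpha,\gamma^2)$ which is analytic in $Q$ and vanishes at $Q=0$. Outside any given neighbourhood of $X=0$, the form $w\,dx$ is then analytic in $X$ and in small $Q$, and is $O(Q)$. So its coefficients are admissible, and
\begin{equation}
\boxed{\ W_{0,1}=y\ }
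\end{equation}

The function $M=2\sinh y/(z-1/z)$ is also holomorphic and even on $A$. As $Q\to0$ it tends to $e^{(V'-t_1+\kappa x)/2}$ on $|X|=\frac12$, hence also inside. We fix $Q_0$ so small that, for $|Q|<Q_0$, the function $w$ is analytic on $|X|\ge\frac14$, the points $a,b$ lie in $|X|<\frac14$, and $M$ has no zero in $|X|\le\frac12$. In particular $y'(\pm1)\ne0$.

\subsection{The recursion}\label{secrec}

We prove \eqref{mainW} by induction on $2g+n$. We prove at the same time that $\om_{g,n}$ is odd in each variable when $2g+n>2$. By the symmetry of cumulants, it is enough to check this in the first variable.

Let $(g,J)\ne(0,\emptyset)$, and write $\tW=\tW_{g,n+1}(x;x_J)$. Expand each integral in \eqref{S} by
\[
\frac1\hbar\int_{x_-}^{x_+}f(\xi)\,d\xi=\ell f(x)+\frac{\ell^3\hbar^2}{24}f''(x)+\cdots .
\]
The coefficient of $\hbar^{2g}\epsilon_J$ in $e^{S_\ell}$ is then $e^{\ell y}P(\ell)$, where $P$ is a \emph{polynomial} in $\ell$:
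\begin{gather}
P(\ell)=\ell\,\tW+L(\ell),\qquad L(\ell)=\tfrac12\ell^2R+O(\ell^3),\label{PL}\\
R=W_{g-1,n+2}(x,x,x_J)+\sideset{}{'}\sum_{h,\ I\sqcup I'=J}\tW_{h,1+|I|}(x;x_I)\,\tW_{g-h,1+|I'|}(x;x_{I'}).\label{R}
\end{gather}
A term $W_{h,m+|I|}$ of \eqref{S} carries at least $\hbar^{2h+2m-2}\epsilon_I$. So $L$ involves only derivatives of $y$, and correlators already known by induction, with their derivatives. The loop equations say that
\begin{equation}\label{loopP}
e^{\ell y}P(\ell)+e^{-\ell y}P(-\ell)\quad\text{is holomorphic in }D .
\end{equation}

\subsubsection{Jumps of length one locate the poles}

Define $f$ by $\tW dx=f\,dz/z$. For $\ell=1$, \eqref{loopP} says that $f+\Lambda$ is holomorphic in $D$, where
\[
\Lambda=\frac{\gamma\,\big(e^{y}L(1)+e^{-y}L(-1)\big)}{(1-\kappa X)\,M}.
\]
By admissibility, $f$ vanishes at $X=\infty$ and is holomorphic outside $D$, apart from the explicit double pole in the case of $\tW_{0,2}$. These statements hold order by order in $Q$. Cauchy's formula on $\partial D$ now expresses $f$ through $\Lambda$ and that explicit polar part. Hence $f$ converges for $|Q|<Q_0$, and \eqref{loopP} holds for the summed series. The radius $r$ may be as close to $\frac14$ as we wish.

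For $\tW_{0,2}$ we have $L=0$, so $f$ is rational in $X$ with its only pole at $X_1$. Then $\tW dx\,dx_1$ is odd in $z$, with poles only at $z_1^{\pm1}$, and its polar part at $z_1$ is that of $\frac12\om_{0,2}$. It is therefore the odd part of $\om_{0,2}(z,z_1)$. The even part of $\om_{0,2}$ is $\frac12dX\,dX_1/(X-X_1)^2$. This proves \eqref{mainW} in this case, that is,
\begin{equation}\label{W02}
W_{0,2}\,dx_1dx_2=-\om_{0,2}(z_1,1/z_2)=\frac{dz_1\,dz_2}{(z_1z_2-1)^2}.
\end{equation}

In all later cases $L$ is meromorphic on $A$, with poles only at $z=\pm1$. Each known term of \eqref{S} with $m$ integrations is multiplied by $(-1)^m$ under $\ell\to-\ell$. It is multiplied by the same sign under $z\to1/z$. This follows from oddness, and for $W_{0,2}(\xi_1,\xi_2)$ from \eqref{W02}. So $\Lambda$ is even: it is a meromorphic function in $D$, with poles only at $a$ and $b$. Then $-f$ is the sum of its two polar parts. We conclude that \emph{$\tW dx$ is an odd rational form in $z$, with poles only at $z=\pm1$.}

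\subsubsection{Jumps of all lengths give the polar parts}

Near $z=\pm1$, write $e^y=\pm e^\eta$, where $\eta=\frac12(y(z)-y(1/z))$ has a simple zero. By \eqref{loopP}, the function
\[
e^{\ell\eta}P(\ell)+e^{-\ell\eta}P(-\ell)
\]
has no pole at $z=\pm1$, for every positive integer $\ell$. Since $\eta$ vanishes at that point, each Laurent coefficient of this function is a polynomial in $\ell$. The polar coefficients have infinitely many roots, so they vanish identically. Take the coefficient of $\ell^2$, using \eqref{PL}:
\begin{equation}\label{quad}
\boxed{\ 2\eta\,\tW+R\ \text{ has no pole at }z=\pm1\ }
\end{equation}

This is the recursion. Indeed, the form $\om=\tW dx$ is odd and is the sum of its polar parts, so
\[
\om(z')=\sum_\pm\Res_{z=\pm1}\ \om(z)\ \frac12\int_{1/z}^z\om_{0,2}(z',\cdot).
\]
As $dx/\eta$ is regular, \eqref{quad} allows us to replace $\om(z)$ by $-R\,dx/2\eta$. Now split each factor of the sum in \eqref{TR} into its odd and even parts in $z$. The mixed products cancel in pairs. The odd parts, together with the first term in the bracket, give $-R\,dx^2\prod_jdx_j$; for $\om_{1,1}$ this uses \eqref{W02}. A product of two even parts occurs only for $\om_{0,3}$. It is $dx^2$ times a regular function, and gives no residue. This proves \eqref{mainW}.

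\subsection{The free energies}\label{secfree}

We compare both sides of \eqref{mainF} with the derivative of $\ln Z$ in $\hbar$. Put
\[
\phi(x)=x\zeta(x)=\sum_j\phi_jx^j,\qquad
\Psi_*=\int_0^xx\,dy_*=\tfrac12(xV'-V)+\int_0^x\phi .
\]
For $g\ge2$ we have $\phi_{2g-2}=\kappa B_{2g-2}/(2g-2)!$.

\begin{lemma}\label{dil}
For every partition $\la$,
\[
\oint\big(x\hat v^2+2\Psi_*\hat v\big)\,dx=\hbar^3\partial_\hbar\ln\mu(\la)+\sum_{g\ge1}\hbar^{2g}\,\frac{B_{2g}}{2g}\,\phi_{2g-2}.
\]
\end{lemma}

\begin{proof}
The terms containing $V$ equal $-\hbar\Tr(xV'-V)$ on both sides. We also have $\oint x\,\zeta(x-\xi)\zeta(x-\xi')\,dx=\phi(\xi-\xi')$. So it remains to prove
\begin{equation}\label{lin}
\hbar^2\Tr_\xi\Tr_{\xi'}\phi(\xi-\xi')-2\hbar\Tr\int_0^x\phi
=-2\hbar^2\sum_\square\phi(\hbar\,\hk)+\sum_{g\ge1}\hbar^{2g}\frac{B_{2g}}{2g}\phi_{2g-2}.
\end{equation}
We show this for every power series $\phi$ in $x^2$. By linearity it is enough to take $\phi=\cosh sx$. The left side is then $\hbar^2E_\la(\hbar s)E_\la(-\hbar s)+s^{-2}$, and the last sum is $s^{-2}-\hbar^2/(2\sinh\frac{\hbar s}2)^2$. Thus \eqref{lin} becomes the classical identity
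\[
-E_\la(s)E_\la(-s)=2\sum_\square\cosh(s\,\hk)+\sum_{m\ge1}m\,e^{-ms}\qquad(\operatorname{Re}s>0).
\]
To see it, note that $-E_\la(-s)=E_{\la^t}(s)$ is the sum of $e^{-sh'}$ over the holes $h'$. The left side is therefore the sum of $e^{s(h-h')}$ over particles $h$ and holes $h'$. The pairs with $h-h'=m>0$ are the hooks of length $m$. There are exactly $m$ more pairs with $h-h'=-m$, because each residue class modulo $m$ begins with particles and ends with holes.
\end{proof}

\subsubsection{Genus at least two}

Let $g\ge1$ and $J=\emptyset$. Near $\partial D$, the form $x\,dy$ has the single-valued primitive $\Psi_*+xw-\int w\,dx$. So it has an odd primitive $\Psi$ on $A$. The odd forms $\om_{g,1}$ and $x\,\om_{g,1}$ have no residue at $z=\pm1$, so we may take $\Phi=x\eta-\Psi$ there. By \eqref{quad},
\[
\sum_\pm\Res_{z=\pm1}\Phi\,\om_{g,1}
=-\frac12\sum_\pm\Res_{z=\pm1}\,(xR+2\Psi W_{g,1})\,dx
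=-\oint(xR+2\Psi W_{g,1})\,dx .
\]
The last step holds because the form is even, and a residue doubles on a ramified double cover.

The term $\int w\,dx$ in $\Psi$ does not contribute, since it and $\om_{g,1}$ are both holomorphic outside $D$. What remains, $xR+2(xw+\Psi_*)W_{g,1}$, is the coefficient of $\hbar^{2g}$ in $\langle x\hat v^2+2\Psi_*\hat v\rangle$. Averaging Lemma \ref{dil} gives
\begin{equation}\label{dilaton}
\sum_\pm\Res_{z=\pm1}\Phi\,\om_{g,1}=(2-2g)\,\cF_g-\frac{B_{2g}}{2g}\,\phi_{2g-2}.
\end{equation}
For $g\ge2$, this is \eqref{mainF}.

\subsubsection{Genus zero and one}

These two orders were known before \cite{E}, and we include them for completeness. Equation \eqref{var} gives $\cF_0=F_0$. Lemma \ref{dil} also gives the closed form
\begin{equation}\label{F0}
F_0=-\frac12\oint(xw^2+2\Psi_*w)\,dx .
\end{equation}

For $g=1$ we use the usual matrix model computation \cite{ACKM,EO}. Vary the $t_k$ at fixed $x$, and let $\Theta$ be the odd primitive of $\dot y\,dx$. Near $\partial D$ it equals $\frac12\dot V+\int\dot w\,dx$. As above, \eqref{var} becomes $\dot\cF_1=\sum_\pm\Res\Theta\,\om_{1,1}$. Near $z=1$, put $X=a+\tau^2$ and $\eta\,dx=(\eta_1\tau+\eta_3\tau^3+\cdots)\,dX$. Then \eqref{W02} and \eqref{quad} give
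\begin{equation}\label{w11}
\om_{1,1}=-\frac{d\tau}{16\eta_1\tau^4}\Big(1-\Big(\frac2{a-b}+\frac{\eta_3}{\eta_1}\Big)\tau^2+\cdots\Big),
\end{equation}
while $\Theta=-\eta_1\dot a\,\tau+(\frac23\dot\eta_1-\eta_3\dot a)\tau^3+\cdots$. The residue is
\[
-\frac{\dot\eta_1}{24\,\eta_1}-\frac{\dot a}{8(a-b)},\qquad\text{where}\quad
\eta_1=\frac{y'(1)}{\sqrt\gamma\,(1-\kappa a)},\quad a-b=4\gamma .
\]
Adding the corresponding term at $z=-1$ gives $\dot\cF_1=\dot F_1$. Both $\cF_1$ and $F_1$ are $t_1/24+o(1)$ as $Q\to0$, so they are equal. The theorem is proved. \qed

\subsection{Summary: the large $q$ expansion}

Take $\kappa=0$. The substitution $(\hbar,Q,t_k)\to(c\hbar,c^2Q,c^{1-k}t_k)$, $k\ge2$, changes $\mu$ only by a constant factor. On the curve, it multiplies $x$ by $c$. So the theorem for small $Q$ is equivalent to the theorem for $Q=1$ and small $t_2,t_3,\dots$. With $\hbar=q^{-1/2}$, this is the normalization of \cite{E}:
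\begin{equation}\label{sum}
\boxed{\ \ln\sum_\la\Big(\frac{\dim\la}{|\la|!}\Big)^2q^{|\la|}\,e^{-\sum_{k\ge2}\frac{t_k}k\,q^{(1-k)/2}C_k(\la)}=\sum_{g\ge0}q^{1-g}F_g\ }
\end{equation}
By \eqref{edges}, the curve is
\[
x=e^{-u_0}\Big(z+\frac1z-u_1\Big),\qquad y=\ln z+\frac12\sum_{k\ge1}u_k(z^k-z^{-k}),
\]
where $\sum_{k\ge1}t_{k+1}x^k=\sum_{k\ge0}u_k(z^k+z^{-k})$.

Up to a power of $\sqrt q$ and a numerical factor, each nonconstant Taylor coefficient in $t$ on the left of \eqref{sum} is a cumulant of Casimirs for the Poissonized Plancherel measure. Such a cumulant is entire in $q$, and by Lemma \ref{genus} it is a polynomial. So, for each monomial in $t$, \eqref{sum} is an exact finite identity for all $q>0$.

The restriction $n(\la)\le N$ changes the series in $Q$ only beyond order $Q^N$. For large $q$ and $N\ge(2+\delta)\sqrt q$, it changes each Taylor coefficient in $t$ by an exponentially small amount. This follows from the Cauchy--Schwarz inequality and the tail bound $\operatorname{Prob}(n(\la)>(2+\delta)\sqrt q)\le e^{-c(\delta)\sqrt q}$, $c(\delta)>0$, for the Poissonized Plancherel measure \cite{S}.

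\subsection{Convergent sums and the arctic circle}\label{conv}

Now let the $t_k$ be real, not necessarily small, and let $\hbar\to0^+$. Suppose that the sum $Z_N$ over $n(\la)\le N=N(\hbar)$ converges. Given a real interval $[x_b,x_a]$, let $\Omega_\delta$ be the set of partitions with $\hbar\la_1\le x_a+\delta$ and $\hbar\,n(\la)\le\delta-x_b$. We state the assumptions of \cite{E} as follows, for all small $\delta>0$.

\begin{itemize}
\item[(H1)] \emph{Arctic circle.} For small $\hbar$ the sum includes $\Omega_\delta$, and the other partitions have probability $O(\hbar^\infty)$.
\item[(H2)] \emph{Topological expansion.} Conditionally on $\Omega_\delta$, $W_n\sim\sum_g\hbar^{2g}W_{g,n}$ locally uniformly away from $X([x_b-\delta,x_a+\delta])$. Here $\hat y_\la-\hat y_\emptyset$ is an ordinary function, and only $\hat y_\emptyset$ is kept as a series.
\item[(H3)] \emph{One regular cut.} The function $\sinh^2W_{0,1}$, which extends across $[x_b,x_a]$ by the loop equation, has simple zeros at $x_b,x_a$ and no zero between them.
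\end{itemize}

\begin{proposition}
Under (H1)--(H3), $W_{0,1}$ is given by \eqref{curve} for a solution of \eqref{edges}. Moreover \eqref{mainW} holds, and
\[
\ln Z_N\sim\hbar^{-2}F_0+\cF_1+\sum_{g\ge2}\hbar^{2g-2}(F_g-\kappa c_g),
\]
with $F_0$ given by \eqref{F0}. The difference $\cF_1-F_1$ is constant along any smooth family on which the hypotheses hold uniformly.
\end{proposition}

\begin{proof}
Take for $D$ a thin ellipse with foci $a=X(x_a)$ and $b=X(x_b)$. Restrict all sums to $\Omega_\delta$, with $\delta$ so small that $D$ contains the enlarged interval. This changes $\ln Z_N$ by $O(\hbar^\infty)$. We check the three inputs of Sections \ref{secrec} and \ref{secfree}.

\emph{Loop equations.} A pole in Lemma \ref{jump} loses its partner only for partitions outside $\Omega_{\delta/2}$. Each partition has $O(1/\hbar)$ poles. In $\rho$ we need only $O(1/\hbar)$ particles, and one at distance $m$ contributes a factor of size $e^{O(1/m)}$. So $\rho^{\pm1}$ is bounded by a power of $1/\hbar$, as are the source terms. By (H1), Lemma \ref{jump} holds up to $O(\hbar^\infty)$. Also $\hat y_\la-\hat y_\emptyset$ is bounded away from the enlarged interval, and its centered moments of order $m$ are $O(\hbar^m)$ by (H2). Taylor's formula thus justifies \eqref{S} as an asymptotic expansion.

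\emph{The curve.} Put $y=W_{0,1}$, and choose $\alpha,\gamma$ so that $\alpha\pm2\gamma=a,b$. For $D$ thin enough, (H3) gives $2\sinh y=(z-1/z)M$ with $M$ holomorphic and nonzero on $\overline D$. So $e^y=\cosh y+\sinh y$ extends to $A$, and is inverted by $z\to1/z$. It winds once along $\partial D$. Hence $y-\ln z$ is a real Laurent series on $A$, and it is odd. Holomorphy of $(y-y_*)\,dx$ outside $D$ now forces \eqref{curve} and \eqref{edges}.

\emph{Lemma \ref{dil}.} We need \eqref{lin} to all orders, uniformly on $\Omega_\delta$. Truncate the $\la$-independent series at order $K$. For $\phi=\cos\sigma x$ with $\sigma$ real, the error in \eqref{lin} is $O(\hbar^{K-C}(1+|\sigma|)^{2K+C})$, with $C$ independent of $K$. For $|\hbar\sigma|\le1$ this follows from the exact identity, and for $|\hbar\sigma|>1$ each term obeys the bound. On a bounded interval, our $\phi$ is a Fourier integral of such cosines with a rapidly decreasing density. This gives the required uniformity.

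Sections \ref{secrec} and \ref{secfree} therefore apply. They give \eqref{mainW}, and the expansion of $\langle\hbar\partial_\hbar\ln\mu\rangle$. Its constant term is $-\frac1{12}-\sum_\pm\Res\Phi\,\om_{1,1}$, which vanishes by \eqref{w11}. It remains to integrate in $\hbar$. The set $\Omega_\delta$ changes only when $1/\hbar$ lies in one of two arithmetic progressions, and by (H1) the resulting jumps of the logarithm sum to $O(\hbar^\infty)$. The last assertion is the identity $\dot\cF_1=\dot F_1$.
\end{proof}

\section{The $q$-deformed Plancherel measure}

Take $\kappa=1$, $\hbar=g_s$ and $q=e^{-g_s}$. The theorem holds for any number of Casimirs. We make it explicit in the case solved in \cite{E}, namely $V'(x)=t+(p-1)x$.

\subsection{The mirror curve}

Write $e^{-x}=1-X=\beta\,(1-z/z_0)(1-1/(zz_0))$ with $|z_0|>1$, so that $\gamma=\beta/z_0$. Expanding $V'+x=t+px$ in $z$ gives $2u_0=t-p\ln\beta$ and $u_k=p/(kz_0^k)$. By \eqref{w}, the conditions \eqref{edges} become
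\[
e^{-u_0}=\beta/z_0,\qquad \beta=(1-z_0^{-2})^{-p}.
\]
Eliminating $u_0$ and $\beta$, we obtain
\begin{equation}\label{mirror}
\boxed{\ \begin{gathered}
e^{-x}=\frac{(1-z/z_0)(1-1/(zz_0))}{(1-z_0^{-2})^{p}},\qquad
y=\ln z-\frac p2\ln\frac{1-z/z_0}{1-1/(zz_0)},\\[2pt]
e^{-t}=z_0^{-2}\,(1-z_0^{-2})^{p(p-2)}
\end{gathered}\ }
\end{equation}
Both $e^x$ and $e^{2y}$ are rational in $z$, so the curve already has the mirror form $H(e^x,e^y)=0$. The coordinates of \cite{E} are $\mathsf x=e^{-x}/(\beta(1+1/z_0)^2)$ and $\mathsf y=-y/\mathsf x$. Since $\mathsf y\,d\mathsf x=y\,dx$ and the involution is the same, they define the same recursion \eqref{TR}.

\subsection{Topological expansion}

Since $C_1=|\la|-\frac1{24}$, the theorem gives, for every $p$,
\begin{equation}\label{Xp}
\boxed{\ \ln\sum_\la\mathcal P(\la)\,q^{(p-1)C_2(\la)/2}\,e^{-t|\la|}=-\frac t{24}+\sum_{g\ge0}g_s^{2g-2}\,(F_g-c_g)\ }
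\end{equation}
As a check, the partition with one box contributes $e^{-t}(g_s^{-2}-\frac1{12}+\frac1{240}g_s^2+\cdots)$. Hence $F_2=-\frac1{2880}+\frac1{240}e^{-t}+\cdots$. This agrees with the closed formula in \cite{E}, up to the sign convention noted in Section 1.

\section{Two applications}

\subsection{Gromov--Witten invariants of $\mathbb P^1$}

By \cite{OP}, the disconnected stationary invariant $\langle\prod_i\tau_{k_i}\rangle$ of degree $d$ equals
\[
\sum_{|\la|=d}\Big(\frac{\dim\la}{d!}\Big)^2\prod_i\frac{C_{k_i+1}(\la)}{(k_i+1)!}.
\]
For $\kappa=0$ we have $\hat v=-\sum_k\hbar^{k+1}C_kx^{-k-1}$. So \eqref{mainW} with $V=0$ expresses the connected invariants through the curve $x=z+1/z$, $y=\ln z$:
\[
\om_{g,n}=(-1)^n\sum_{k_1,\dots,k_n\ge0}\Big\langle\prod_i\tau_{k_i}\Big\rangle_g\ \prod_i\frac{(k_i+1)!\,dx_i}{x_i^{k_i+2}}\qquad(2g+n>2).
\]
This is the conjecture of Norbury and Scott \cite{NS}, proved in \cite{DOSS}.

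\subsection{Gromov--Witten invariants of $X_p$}

As in \cite{E}, we take from the topological vertex \cite{LLLZ} the fact that the left side of \eqref{Xp} equals
\[
\sum_{g\ge0,\ d\ge1}(-1)^{g-1+pd}\,N_{g,d}(X_p)\,g_s^{2g-2}e^{-dt},
\]
where $N_{g,d}(X_p)$ are the Gromov--Witten invariants; see \cite{GXZ} for these signs. For $g\ge2$, the invariant of constant maps is $N_{g,0}=(-1)^{g-1}c_g$ \cite{FP,GXZ}. The invariants of the mirror curve \eqref{mirror} are therefore
\[
F_g=\sum_{d\ge0}(-1)^{g-1+pd}\,N_{g,d}(X_p)\,e^{-dt}\qquad(g\ge2).
\]
This is Mari\~no's conjecture for the closed invariants, including degree zero.

\section{Conclusion}

The proof uses two facts about a single partition: how its weight changes when a particle jumps (Lemma \ref{jump}), and how it changes when the lattice is dilated (Lemma \ref{dil}). The first gives the expansion, the curve and the recursion. The second gives the free energies.

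For formal series the result is unconditional. For convergent sums we have not determined which couplings satisfy (H1)--(H3), and we have not treated several cuts. Both questions are also left aside in \cite{E}.

\end{document}
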